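\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\title{Flat tangents of $1$-codimensional measures\\ in Heisenberg groups: a short proof}
\author{Claude}
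\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
A.~Merlo proved that a measure with $(2n+1)$-density for the Kor\'anyi metric of the Heisenberg group $\HH^n$ has only flat tangents at almost every point. We give a short, self-contained proof. The new step is that a uniform measure carried by a quadric close to a double vertical hyperplane is supported on an entire intrinsic graph. With it, one needs no area formula, no expansion of the perimeter, no classification of quadrics and no uniqueness of tangents at infinity.

\section{Introduction}

The density problem asks how much of the geometry of a measure is determined by the masses of its small balls. For Euclidean balls the answer is the following.

\begin{theorem}[Preiss, \cite{Preiss}]\label{preiss}
Let $\phi$ be a Radon measure on $\R^N$ and $k$ an integer. If $r^{-k}\phi(\{y:|y-x|\le r\})$ has a positive and finite limit as $r\to0$ for $\phi$-almost every $x$, then $\phi$ is $k$-rectifiable.
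\end{theorem}

The hard part is to show that at almost every point all tangent measures are flat. Rectifiability then follows from the Marstrand--Mattila criterion, see \cite{DeLellis}. Tangent measures are \emph{uniform}: balls centred on their support have mass proportional to $r^k$. Uniform measures need not be flat \cite{KoP}, and Preiss showed that the non-flat ones stay away from the flat ones at large scales. Both his proof and its recent simplification by A.~Pigati \cite{Pigati} use that the distance comes from a scalar product.

The Heisenberg group $\HH^n$ with the Kor\'anyi metric has Hausdorff dimension $2n+2$. In this space V.~Chousionis and J.~Tyson \cite{CT} proved that density exponents are integers, and with V.~Magnani \cite{CMT} they studied the uniform measures of $\HH^1$. Flatness of tangents in codimension one is the main theorem of \cite{Merlo}, and it is the result we reprove here.

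\begin{theorem}[Merlo]\label{main}
Let $n\ge1$ and let $\phi$ be a Radon measure on $\HH^n$ such that
\begin{equation}\label{density}
0<\Theta(p):=\lim_{r\to0}\frac{\phi(B_r(p))}{r^{2n+1}}<\infty\qquad\text{for $\phi$-almost every $p$,}
\end{equation}
where $B_r(p)$ is the Kor\'anyi ball. Then
\[
\Tan_{2n+1}(\phi,p)\subseteq\Theta(p)\,\M\qquad\text{for $\phi$-almost every $p$.}
\]
Here $\M$ is the set of Haar measures of $(2n+1)$-dimensional homogeneous subgroups, normalised to give mass $1$ to the unit ball.
\end{theorem}

By the criterion of \cite{MerloMM}, which we neither use nor reprove, Theorem \ref{main} implies that $\phi$ is rectifiable in the intrinsic sense of \cite{FSSC}. A parabolic counterpart was obtained in \cite{MMP}.

As far as we know, the only proof of Theorem \ref{main} is the original one. It develops a theory of moments to place the support of a uniform measure in a non-degenerate quadric, and shows that the support has no holes in that quadric. It then goes through the possible quadrics to prove that the tangent at infinity is unique, and that flatness at infinity implies flatness. Finally it separates flat measures from the other uniform cones, with one argument for vertical cones and another for horizontal ones. The latter rests on an explicit expansion, up to the third term, of the perimeter of a paraboloid in small balls. That analysis gives information on all uniform measures which we do not recover. We examine only those that are almost flat at infinity.

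Our proof has three steps. In Section \ref{sec:quadric} a Taylor expansion of the potential $\int\exp(-d(p,q)^4)\,d\mu(q)$ shows that a non-flat uniform measure $\mu$ is supported on a quadric
\[
\K(b,Q,\tau):=\{(x,t)\in\R^{2n}\times\R:\ \ip bx+\ip{Qx}x+\tau t=0\}.
\]
The pair $(Q,\tau)$ depends continuously on a tangent at infinity of $\mu$. When this tangent is almost flat, $(Q,\tau)$ is close to $(e\otimes e,0)$ for some unit vector $e$.

The second step, in Section \ref{sec:graph}, is the heart of the proof. Translating and dilating a quadric changes $b$ but not $(Q,\tau)$. So, if we can prove closeness to a plane with no assumption on $b$, we have it at all points and all scales. Compactness arguments then give:

\begin{theorem}\label{graph}
There is $\varepsilon_0=\varepsilon_0(n)\in(0,\frac12)$ with the following property. Let $e\in\R^{2n}$ be a unit vector and $\mu$ a $(2n+1)$-uniform measure with
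\[
\supp\mu\subseteq\K(b,Q,\tau),\qquad |Q-e\otimes e|+|\tau|\le\varepsilon_0 .
\]
Then every horizontal line with direction $e$ meets $\supp\mu$ in exactly one point.
\end{theorem}

In the third step, in Section \ref{sec:gap}, we apply Theorem \ref{graph} to the tangent at infinity, for which $b=0$. A quadric that meets all these lines has $\tau=0$. A graph inside it is either a hyperplane or lies on one side of a hyperplane, and in the second case a barycentre identity forces it into that hyperplane. This proves:

\begin{theorem}\label{gap}
There is $\varepsilon_1=\varepsilon_1(n)>0$ such that a $(2n+1)$-uniform measure is flat as soon as one of its tangents at infinity has distance at most $\varepsilon_1$ from $\M$.
\end{theorem}

The distance is that of weak convergence, see \eqref{functional}. In Section \ref{sec:end} we deduce Theorem \ref{main} by the usual connectedness argument.

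Several ingredients come from earlier work. Gaussian integrals and the connectedness argument are due to Preiss \cite{Preiss}. That uniqueness of tangents at infinity can be avoided was already seen in \cite{MMP,Pigati}. Analyticity of the potential is an idea of \cite{KiP}, adapted to $\HH^n$ in \cite{CT}. Lemma \ref{comparison} is a variant of Christensen's uniqueness theorem \cite{Christensen}, and the use of a barycentre against one-sided supports goes back to Marstrand \cite{Marstrand}. Quadrics containing the support were found in \cite{KoP,Preiss} and, for $\HH^n$, in \cite{Merlo}. Proposition \ref{rankone} also appears in \cite{Merlo}, where it relies on the absence of holes. The argument closest to ours is \cite[Lemmas 2.2 and 2.3]{Pigati}, which treats Euclidean measures with an exactly flat tangent at infinity. It contains a second order expansion of the potential, the sign argument of Proposition \ref{rankone}, and a rescaling at a nearest point similar to the one we use for Theorem \ref{graph}. Our contribution is Theorem \ref{graph} and the way Theorem \ref{gap} is derived from it. Every step is proved below, apart from textbook facts of measure theory and complex analysis.

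\section*{Notation}

Throughout, $m:=2n+1$ and $e$ denotes a unit vector of $\R^{2n}$.

\medskip
\begin{tabular}{ll}
$|\cdot|$, $\ip\cdot\cdot$ & Euclidean norm (operator norm for matrices) and scalar product,\\
$\|\cdot\|$, $d$, $B_r(p)$ & Kor\'anyi norm, distance and closed ball,\\
$V(e)$, $\sigma_e$ & vertical hyperplane with normal $e$ and its flat measure,\\
$\mu^{p,r}$ & normalised blowup of $\mu$ at the point $p$ and scale $r$,\\
$\U$, $\M$ & sets of $m$-uniform measures and of flat measures,\\
$\FF(\mu)$ & distance of $\mu$ from $\M$,\\
$\K(b,Q,\tau)$ & the quadric $\ip bx+\ip{Qx}x+\tau t=0$, with $Q$ symmetric.
\end{tabular}

\section{Preliminaries}

\subsection{The Heisenberg group}

We identify $\HH^n$ with $\R^{2n}\times\R$, with product and norm
\[
(x,t)*(y,s):=(x+y,\ t+s+2\ip x{Jy}),\qquad \|(x,t)\|:=(|x|^4+t^2)^{1/4},\qquad
J:=\begin{pmatrix}0&\mathrm{id}_n\\-\mathrm{id}_n&0\end{pmatrix}.
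\]
The distance $d(p,q):=\|p^{-1}*q\|$ is left invariant and is multiplied by $r$ under the automorphism $D_r(x,t):=(rx,r^2t)$. Lebesgue measure is left invariant, and the volume of $B_R(0)$ is a constant times $R^{m+1}$. The horizontal vector fields $X_i:=\partial_{x_i}-2(Jx)_i\partial_t$ satisfy $[X_1,X_{n+1}]=4\partial_t$. For smooth $G$ we have, locally uniformly in $(x,t)$,
\begin{equation}\label{pansu}
\lim_{r\to0}\frac{G(p*D_r(x,t))-G(p)}r=\sum_{i=1}^{2n}x_i\,X_iG(p).
\end{equation}

A \emph{horizontal line with direction $e$}, or \emph{$e$-line}, is a set $\{p*(\lambda e,0):\lambda\in\R\}$. Left translations and dilations map $e$-lines to $e$-lines.

The $m$-dimensional homogeneous subgroups are the vertical hyperplanes $V(e):=\{(x,t):\ip ex=0\}$. Lebesgue measure on $V(e)$ is a Haar measure, and $\sigma_e$ denotes its multiple with $\sigma_e(B_1(0))=1$. The elements of $\M=\{\sigma_e:|e|=1\}$ are called \emph{flat}.

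\subsection{Blowups and weak convergence}

We write $\mu_k\wto\mu$ for convergence of Radon measures against compactly supported continuous functions. This convergence is induced by a metric $\mathbf d$, and a sequence which is bounded on every ball has a convergent subsequence, see \cite[1.12]{Preiss}. The set $\M$ is compact, so the continuous functional
\begin{equation}\label{functional}
\FF(\mu):=\min_{|e|=1}\mathbf d(\mu,\sigma_e)
\end{equation}
vanishes exactly on flat measures. The \emph{blowups} of $\mu$ are
\[
\mu^{p,r}(A):=r^{-m}\mu(p*D_r(A)).
\]
They depend continuously on $(\mu,p,r)$ and satisfy $(\mu^{p,r})^{q,s}=\mu^{p*D_rq,\,rs}$. The set $\Tan_m(\phi,p)$ consists of the limits of $\phi^{p,r_k}$ along sequences $r_k\to0$.

\begin{lemma}\label{limits}
Suppose that $\mu_k\wto\mu$.
\begin{itemize}
\item[(i)] Each point of $\supp\mu$ is a limit of points $p_k\in\supp\mu_k$. Hence, if continuous functions $G_k$ vanish on $\supp\mu_k$ and converge locally uniformly to $G$, then $G$ vanishes on $\supp\mu$.
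\item[(ii)] If $p_k\to p$ and $\mu_k(B_r(p_k))\to r^m$ for all $r>0$, then $\mu(B_r(p))=r^m$ for all $r>0$. In particular $p\in\supp\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Mass is lower semicontinuous on open sets, which gives (i), and upper semicontinuous on compact sets. Together these facts give, for $0<r'<r<r''$,
\[
\limsup_k\mu_k(B_{r'}(p_k))\le\mu(B_r(p))\le\liminf_k\mu_k(B_{r''}(p_k)),
\]
and (ii) follows.
\end{proof}

We shall also use the Lebesgue density theorem, in the following form \cite[2.8.17, 2.9.11]{Federer}, \cite[Section 3.4]{HKST}. If $\phi$ is a Radon measure with $\limsup_{r\to0}\phi(B_{2r}(p))/\phi(B_r(p))<\infty$ almost everywhere and $E$ is a Borel set, then $\phi(B_r(p)\setminus E)=o(\phi(B_r(p)))$ as $r\to0$ for $\phi$-almost every $p\in E$. It applies to every measure satisfying \eqref{density}.

\subsection{Uniform measures}

\begin{definition}
A Radon measure $\mu$ is \emph{$m$-uniform}, written $\mu\in\U$, if $0\in\supp\mu$ and $\mu(B_r(p))=r^m$ for all $p\in\supp\mu$ and $r>0$. A \emph{tangent at infinity} of $\mu$ is a limit of $\mu^{0,R_k}$ along a sequence $R_k\to\infty$.
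\end{definition}

Flat measures belong to $\U$, and so does $\mu^{p,r}$ if $\mu\in\U$ and $p\in\supp\mu$. By Lemma \ref{limits}, $\U$ is compact. In particular tangents at infinity exist and belong to $\U$.

\begin{lemma}\label{comparison}
Let $\mu,\nu\in\U$ and let $\Omega$ be an open set with $\Omega\cap\supp\mu\subseteq\supp\nu$. Then $\mu$ and $\nu$ coincide on every ball contained in $\Omega$ and centred on $\supp\mu$. In particular, $\supp\mu\subseteq\supp\nu$ implies $\mu=\nu$.
\end{lemma}

\begin{proof}
For $f\in C_c(\Omega)$, Fubini's theorem gives
\[
\int\Big(r^{-m}\int_{B_r(p)}f\,d\nu\Big)d\mu(p)=\int f(q)\,r^{-m}\mu(B_r(q))\,d\nu(q).
\]
Let $r\to0$. On the left only points $p\in\Omega\cap\supp\mu$ contribute, and for them the bracket is the $\nu$-average of $f$ over $B_r(p)$. So the left side tends to $\int f\,d\mu$. On the right, $r^{-m}\mu(B_r(q))$ is at most $2^m$ and tends to the indicator function of $\supp\mu$. Hence $\mu=\nu\llcorner\supp\mu\le\nu$ in $\Omega$. A ball as in the statement has the same mass for $\mu$ and for $\nu$, so the two measures coincide on it.
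\end{proof}

In particular, \emph{if $\mu\in\U$ is supported in $V(e)$, then $\mu=\sigma_e$.}

\section{Non-flat uniform measures lie on quadrics}\label{sec:quadric}

For $\mu\in\U$ we consider the potential
\[
F_\mu(p):=\int\exp(-d(p,q)^4)\,d\mu(q).
\]
Its analyticity will give a flat blowup of $\mu$, and its Taylor expansion will give the quadric.

\subsection{The potential}

\begin{lemma}\label{potential}
The function $F_\mu$ is real analytic, equals $F_\mu(0)$ on $\supp\mu$, and is not constant. If $\mu_k\wto\mu$ in $\U$, then $F_{\mu_k}\to F_\mu$ locally uniformly with all derivatives.
\end{lemma}

\begin{proof}
For $p=(x,t)$ and $q=(y,s)$, the expression
\[
N(p,q):=d(p,q)^4=|y-x|^4+(s-t-2\ip x{Jy})^2
\]
is a polynomial, so it makes sense for complex $p$. For $p$ in a bounded subset of $\mathbb C^{2n+1}$ we have $|N(p,q)-\|q\|^4|\le C(1+\|q\|)^3$, and hence $|\exp(-N(p,q))|\le C'\exp(-\|q\|^4/2)$. Since $\mu(B_r(0))=r^m$, the integral converges uniformly in such $p$ and in $\mu\in\U$. Thus $F_\mu$ is entire, and $F_{\mu_k}\to F_\mu$ pointwise and locally boundedly on $\mathbb C^{2n+1}$. For holomorphic functions this implies locally uniform convergence of all derivatives.

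For $p\in\supp\mu$, uniformity gives $F_\mu(p)=\int_0^\infty\exp(-r^4)\,mr^{m-1}dr=F_\mu(0)>0$. Finally, treating $\|q\|\le2R$ and $\|q\|>2R$ separately, we see that the Lebesgue average of $F_\mu$ over $B_R(0)$ is at most
\[
CR^{-m-1}\mu(B_{2R}(0))+\int_{\|q\|>2R}\exp(-\|q\|^4/16)\,d\mu(q).
\]
This tends to $0$ as $R\to\infty$, so $F_\mu$ is not constant.
\end{proof}

\begin{proposition}\label{flatpoint}
For every $\mu\in\U$ there is $p\in\supp\mu$ such that $\mu^{p,r}$ converges to a flat measure as $r\to0$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the ideal of real analytic functions on $\HH^n$ vanishing on $\supp\mu$. Suppose that every $X_i$ maps $\mathcal I$ into itself. Then so do $\partial_t=\frac14[X_1,X_{n+1}]$ and $\partial_{x_i}=X_i+2(Jx)_i\partial_t$. Hence $F_\mu-F_\mu(0)\in\mathcal I$ vanishes to infinite order at $0$, which contradicts Lemma \ref{potential}.

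So there are $G\in\mathcal I$ and $p\in\supp\mu$ with $v:=(X_1G(p),\dots,X_{2n}G(p))\ne0$. By \eqref{pansu} and Lemma \ref{limits}(i), every limit point of $\mu^{p,r}$ as $r\to0$ is supported in $V(v/|v|)$, and so equals $\sigma_{v/|v|}$.
\end{proof}

If $\mu=\mu_0\otimes\mathcal L^1$ with $\mu_0$ a measure on $\R^{2n}$, we can integrate out the last variable:
\begin{equation}\label{product}
F_\mu(x,t)=\sqrt\pi\int\exp(-|y-x|^4)\,d\mu_0(y).
\end{equation}
In particular, for some $c=c(n)>0$,
\begin{equation}\label{flatpot}
F_{\sigma_e}(x,t)=c\int_{\R^{2n-1}}\exp\big(-(|y|^2+\ip ex^2)^2\big)\,dy=F_{\sigma_e}(0)-\kappa\ip ex^2+O(|x|^4),
\end{equation}
where $\kappa:=2c\int_{\R^{2n-1}}|y|^2\exp(-|y|^4)\,dy>0$.

\subsection{Construction of the quadric}

For $\mu\in\U$ set
\[
a_\mu:=-\kappa^{-1}\nabla_xF_\mu(0),\qquad Q_\mu:=-(2\kappa)^{-1}\nabla^2_xF_\mu(0),\qquad \tau_\mu:=-\kappa^{-1}\partial_tF_\mu(0).
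\]
These are continuous functions of $\mu$ by Lemma \ref{potential}, and \eqref{flatpot} gives
\begin{equation}\label{flatcoeff}
Q_{\sigma_e}=e\otimes e,\qquad \tau_{\sigma_e}=0 .
\end{equation}
As $\U$ is compact, the derivatives of $F_\mu$ up to order three are bounded on $B_1(0)$ uniformly in $\mu$. We also have $|x|\le\|p\|$ and $|t|\le\|p\|^2$ for $p=(x,t)$, and $F_\mu=F_\mu(0)$ on $\supp\mu$. Taylor's formula therefore yields
\begin{equation}\label{taylor}
|\ip{a_\mu}x+\ip{Q_\mu x}x+\tau_\mu t|\le C(n)\|p\|^3\qquad\text{for }p=(x,t)\in B_1(0)\cap\supp\mu .
\end{equation}

We record how quadrics behave under blowup. If $\supp\mu\subseteq\K(b,Q,\tau)$ and $p=(x_0,t_0)\in\supp\mu$, then substituting $p*D_r(x,t)$ in the equation and dividing by $r^2$ gives
\begin{equation}\label{invariance}
\supp\mu^{p,r}\subseteq\K\big(r^{-1}(b+2Qx_0-2\tau Jx_0),\ Q,\ \tau\big).
\end{equation}
Note that $Q$ and $\tau$ do not change.

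\begin{proposition}\label{quadric}
Let $\mu\in\U$ be non-flat and let $\nu$ be a tangent at infinity of $\mu$. Then $a_\nu=0$ and, for some $b\in\R^{2n}$,
\[
\supp\mu\subseteq\K(b,Q_\nu,\tau_\nu),\qquad\supp\nu\subseteq\K(0,Q_\nu,\tau_\nu).
\]
\end{proposition}

\begin{proof}
Let $\mu_k:=\mu^{0,R_k}\wto\nu$ with $R_k\to\infty$, and put $b_k:=R_ka_{\mu_k}$. Fix $p=(x,t)\in\supp\mu$. For large $k$ we apply \eqref{taylor} to $\mu_k$ at the point $D_{1/R_k}p$ and multiply by $R_k^2$:
\[
|\ip{b_k}x+\ip{Q_{\mu_k}x}x+\tau_{\mu_k}t|\le C(n)\|p\|^3/R_k .
\]
Suppose that $|b_k|\to\infty$ and $b_k/|b_k|\to e$ along a subsequence. Dividing by $|b_k|$ we get $\supp\mu\subseteq V(e)$, so $\mu$ is flat, which is excluded. Hence we may assume that $b_k\to b$. Then $a_\nu=\lim b_k/R_k=0$, and the inequality gives the first inclusion. The second follows from \eqref{invariance} and Lemma \ref{limits}(i).
\end{proof}

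\section{Uniform measures on almost degenerate quadrics are entire graphs}\label{sec:graph}

In this section we prove Theorem \ref{graph}. We first treat the case $(Q,\tau)=(e\otimes e,0)$, and then show that the conclusion is stable, uniformly in $b$.

\begin{proposition}\label{rankone}
If $\mu\in\U$ and $\supp\mu\subseteq\K(b,e\otimes e,0)$, then $b\in\R e$ and $\mu=\sigma_e$.
\end{proposition}

\begin{proof}
On $\supp\mu$ we have $\ip bx=-\ip ex^2\le0$. By \eqref{invariance} and Lemma \ref{limits}(i), a tangent at infinity of $\mu$ is supported in $V(e)\cap\{\ip bx\le0\}$. By Lemma \ref{comparison} its support is all of $V(e)$. So $\ip bx\le0$ on $e^\perp$, that is, $b=\beta e$ for some $\beta\in\R$.

Thus $\ip ex\in\{0,-\beta\}$ on $\supp\mu$, and $V(e)$ has an open neighbourhood $\Omega$ with $\Omega\cap\supp\mu\subseteq V(e)$. By Lemma \ref{comparison}, $\mu=\sigma_e$ on small balls centred on $V(e)\cap\supp\mu$. This set is therefore open in $V(e)$. It is also closed and contains $0$, so $V(e)\subseteq\supp\mu$. Applying Lemma \ref{comparison} again, we get $\sigma_e=\mu$.
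\end{proof}

\begin{proposition}\label{stability}
Let $\mu_k\in\U$ be supported in $\K(b_k,Q_k,\tau_k)$, where $Q_k\to e\otimes e$, $\tau_k\to0$, and the vectors $b_k$ are arbitrary. Then $\mu_k\wto\sigma_e$.
\end{proposition}

\begin{proof}
By compactness of $\U$ we may assume that $\mu_k\wto\mu$, and we must show that $\mu=\sigma_e$. If a subsequence of $b_k$ converges to some $b$, then $\supp\mu\subseteq\K(b,e\otimes e,0)$ and Proposition \ref{rankone} applies.

Otherwise we may assume that $|b_k|\to\infty$ and $b_k/|b_k|\to v$. Dividing the equations by $|b_k|$, we find $\supp\mu\subseteq V(v)$, so $\mu=\sigma_v$. To identify $v$ we look at the scale $|b_k|$. By \eqref{invariance}, $(\mu_k)^{0,|b_k|}$ is supported in $\K(b_k/|b_k|,Q_k,\tau_k)$. A limit point of these measures belongs to $\U$ and is supported in $\K(v,e\otimes e,0)$. Proposition \ref{rankone} gives $v=\pm e$.
\end{proof}

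\begin{proof}[Proof of Theorem \ref{graph}]
Suppose that no $\varepsilon_0$ works. Then there are unit vectors $e_k\to e$, measures $\mu_k\in\U$ with
\[
S_k:=\supp\mu_k\subseteq\K(b_k,Q_k,\tau_k),\qquad Q_k\to e\otimes e,\qquad\tau_k\to0,
\]
and $e_k$-lines $L_k$ which do not meet $S_k$ in exactly one point. By \eqref{invariance}, for any $p_k\in S_k$ and $r_k>0$ we may replace $\mu_k$ by $(\mu_k)^{p_k,r_k}$ and $L_k$ by $D_{1/r_k}(p_k^{-1}*L_k)$. Whatever the choice of $p_k$ and $r_k$, Proposition \ref{stability} gives $\mu_k\wto\sigma_e$. Passing to a subsequence, we are in one of two cases.

\emph{Case 1: each $L_k$ meets $S_k$ at least twice.} We rescale so that two of the common points are $0$ and $(e_k,0)$. By Lemma \ref{limits}(ii), $(e,0)\in\supp\sigma_e=V(e)$, which is false.

\emph{Case 2: no $L_k$ meets $S_k$.} We first check that $\dist(L_k,S_k)>0$ for large $k$. Fix $k$ with $\ip{Q_ke_k}{e_k}>0$ and a point $q\in L_k$. For $\|z\|\le1$, the polynomial defining the quadric takes at $q*(\lambda e_k,0)*z$ the value
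\[
\ip{Q_ke_k}{e_k}\lambda^2+O(1+|\lambda|),
\]
which is not zero for large $|\lambda|$. So only a bounded part of $L_k$ lies within distance $1$ of $S_k$. As the two sets are closed and disjoint, their distance is positive.

We rescale with $r_k:=\dist(L_k,S_k)$ at a point $p_k\in S_k$ with $\dist(p_k,L_k)<2r_k$. After this, $\dist(L_k,S_k)=1$ and $L_k$ contains a point $q_k\in B_2(0)$. We may assume that $q_k\to q=(y,s)$. Put $\lambda:=-\ip ey$. The point $q*(\lambda e,0)$ lies in $V(e)$, so it is a limit of points of $S_k$ by Lemma \ref{limits}(i). It is also the limit of the points $q_k*(\lambda e_k,0)\in L_k$. This contradicts $\dist(L_k,S_k)=1$.
\end{proof}

\section{Almost flatness at infinity implies flatness}\label{sec:gap}

We now use the graph property to solve the equation of the quadric explicitly.

\begin{proof}[Proof of Theorem \ref{gap}]
By \eqref{flatcoeff} and continuity, as $\FF(\nu)\to0$ with $\nu\in\U$, the number $\tau_\nu$ tends to $0$ and the ordered eigenvalues of $Q_\nu$ tend to $(1,0,\dots,0)$. So we can fix $\varepsilon_1>0$ such that $\FF(\nu)\le\varepsilon_1$ implies
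\[
|Q_\nu-e\otimes e|+|\tau_\nu|\le\varepsilon_0,
\]
where $e$ is a unit eigenvector of $Q_\nu$ for its largest eigenvalue $\alpha$. In particular $\alpha>\frac12$.

Suppose that $\mu\in\U$ is not flat and has a tangent at infinity $\nu$ with $\FF(\nu)\le\varepsilon_1$. By Proposition \ref{quadric}, $a_\nu=0$ and $\supp\nu\subseteq\K(0,Q_\nu,\tau_\nu)$. Since $e$ is an eigenvector, there is a quadratic form $g$ on $e^\perp$ such that
\[
\ip{Q_\nu x}x=\alpha\lambda^2-g(y)\qquad\text{for }x=y+\lambda e,\quad y\in e^\perp .
\]

\emph{Step 1: $\supp\nu$ is invariant under vertical translations.} Every $e$-line meets $V(e)$ exactly once. So Theorem \ref{graph} provides a function $u:e^\perp\times\R\to\R$ with
\[
\supp\nu=\{(y,t)*(u(y,t)e,0):\ y\in e^\perp,\ t\in\R\}.
\]
For $y=0$ the equation of the quadric reads $\alpha u(0,t)^2+\tau_\nu t=0$. This holds for $t$ of both signs, so $\tau_\nu=0$. The equation now becomes
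\[
\alpha\,u(y,t)^2=g(y).
\]
Thus $g\ge0$ and $u$ is locally bounded. The graph of $u$ is closed because $\supp\nu$ is, so $u$ is continuous. For fixed $y$ the continuous function $u(y,\cdot)$ takes at most two values, so it is constant. We conclude that
\begin{equation}\label{cylinder}
\supp\nu=\{y+u(y)e:\ y\in e^\perp\}\times\R,\qquad \alpha u^2=g .
\end{equation}

\emph{Step 2: $\nu$ is flat.} Suppose first that $u$ takes both signs. Its zero set is the kernel of the semidefinite form $g$, so it is a linear subspace. This subspace disconnects $e^\perp$, so it is a hyperplane of $e^\perp$. Hence $g=\alpha\ell^2$ for a linear form $\ell$. Since $|u|=|\ell|$ and $u$ changes sign, $u=\ell$ or $u=-\ell$. So $\supp\nu$ is a vertical hyperplane and $\nu$ is flat.

Suppose now that $u\ge0$ or $u\le0$. By \eqref{cylinder} and Lemma \ref{comparison}, $\nu$ coincides with its vertical translates, so $\nu=\nu_0\otimes\mathcal L^1$ for a measure $\nu_0$ on $\R^{2n}$. Differentiating \eqref{product} at the origin, we get
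\[
0=-\kappa\ip{a_\nu}e=4\sqrt\pi\int|x|^2\ip xe\exp(-|x|^4)\,d\nu_0(x).
\]
The integrand is continuous and does not change sign on $\supp\nu_0$, so it vanishes there. Thus $\supp\nu\subseteq V(e)$, and again $\nu$ is flat.

\emph{Step 3: $\mu$ is flat.} Write $\nu=\sigma_v$. By Proposition \ref{quadric} and \eqref{flatcoeff}, $\supp\mu\subseteq\K(b,v\otimes v,0)$ for some $b$. Proposition \ref{rankone} shows that $\mu$ is flat, contrary to our assumption.
\end{proof}

\section{Conclusions}\label{sec:end}

It remains to pass from uniform measures to measures with density. The arguments are Preiss's, and we include them for completeness. Let $\phi$ satisfy \eqref{density} and write $\phi_{p,r}:=\Theta(p)^{-1}\phi^{p,r}$.

\begin{proposition}\label{tangents}
For $\phi$-almost every $p$:
\begin{itemize}
\item[(i)] every sequence $r_k\to0$ has a subsequence along which $\phi_{p,r_k}$ converges to an element of $\U$;
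\item[(ii)] $\liminf_{r\to0}\FF(\phi_{p,r})=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a compact set $E$ \emph{good} if $\Theta$ is positive, finite and continuous on $E$ and the limit in \eqref{density} is uniform on $E$. By the theorems of Lusin and Egorov, every Borel set is covered, up to a $\phi$-null set, by countably many good subsets. Let $E$ be good and let $p\in E$ satisfy $\phi(B_r(p)\setminus E)=o(r^m)$. By the density theorem, almost every point of $E$ has this property.

Let $r_k\to0$. Since $\phi_{p,r_k}(B_\rho(0))\to\rho^m$ for all $\rho>0$, a subsequence of $\phi_{p,r_k}$ converges to some $\mu$, and $0\in\supp\mu$. The corresponding blowups of $\phi\llcorner E$ have the same limit. So, given $q\in\supp\mu$, Lemma \ref{limits}(i) provides points $p_k\in E$ with $q_k:=D_{1/r_k}(p^{-1}*p_k)\to q$. In particular $p_k\to p$. As $E$ is good,
\[
\phi_{p,r_k}(B_\rho(q_k))=\frac{\phi(B_{\rho r_k}(p_k))}{\Theta(p)\,r_k^m}\to\rho^m\qquad\text{for all }\rho>0 .
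\]
By Lemma \ref{limits}(ii), $\mu\in\U$, which proves (i). Moreover, for every $r>0$,
\begin{equation}\label{transfer}
\phi_{p_k,\,rr_k}=\frac{\Theta(p)}{\Theta(p_k)}\,(\phi_{p,r_k})^{q_k,r}\wto\mu^{q,r}.
\end{equation}

The quantity $\FF(\phi_{p,r})$ is Borel in $p$ and continuous in $r$. If (ii) fails on a set of positive measure, we can therefore find $\delta>0$ and a good set $E$ with $\phi(E)>0$ such that $\FF(\phi_{p',r})\ge\delta$ for all $p'\in E$ and $0<r\le\delta$. Take $p$ and $\mu$ as above. Then \eqref{transfer} gives $\FF(\mu^{q,r})\ge\delta$ for all $q\in\supp\mu$ and $r>0$, which contradicts Proposition \ref{flatpoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a point $p$ at which Proposition \ref{tangents} holds and consider the continuous function $f(r):=\FF(\phi_{p,r})$. It is enough to show that $f(r)\to0$ as $r\to0$.

If not, choose $\varepsilon\in(0,\varepsilon_1]$ with $\varepsilon<\limsup_{r\to0}f(r)$. By Proposition \ref{tangents}(ii) there are $r_k\to0$ with $f(r_k)<\varepsilon$ and $f(r_k)\to0$. Let $s_k$ be the largest number in $(0,r_k)$ with $f(s_k)=\varepsilon$, so that $f\le\varepsilon$ on $[s_k,r_k]$. Along a subsequence, $\phi_{p,s_k}\wto\mu\in\U$. Since $\FF(\mu)=\varepsilon$, the measure $\mu$ is not flat.

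If $r_k/s_k$ had a finite limit point $R$, we would get $\FF(\mu^{0,R})=\lim f(r_k)=0$, and $\mu$ would be flat. So $r_k/s_k\to\infty$, and
\[
\FF(\mu^{0,R})=\lim_{k\to\infty}f(Rs_k)\le\varepsilon\qquad\text{for every }R\ge1 .
\]
Hence any tangent at infinity $\nu$ of $\mu$ satisfies $\FF(\nu)\le\varepsilon_1$. By Theorem \ref{gap}, $\mu$ is flat. This contradiction completes the proof.
\end{proof}

\begin{remark}
Very little of the structure of $\HH^n$ was used. Consider a Carnot group of step two, written as $\R^h\times\R^l$ with product $(x,t)*(y,s)=(x+y,t+s+\omega(x,y))$, where $\omega$ is bilinear and skew-symmetric and its values span $\R^l$. Suppose that $(|x|^4+|t|^2)^{1/4}$ defines a distance, as it does in suitably normalised groups of Heisenberg type \cite{Cygan}. Then the proof above gives Theorem \ref{main} with the exponent $m=h+2l-1$. The only changes are that $\tau$ is a vector of $\R^l$, that $\omega(x,y)$ replaces $2\ip x{Jy}$, that $\mathcal L^l$ and $\pi^{l/2}$ replace $\mathcal L^1$ and $\sqrt\pi$, and that in Proposition \ref{flatpoint} each $\partial_{t_j}$ is a linear combination of commutators of horizontal fields.
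\end{remark}

\begin{thebibliography}{99}

\bibitem{CMT} V.~Chousionis, V.~Magnani and J.~T.~Tyson, \emph{On uniform measures in the Heisenberg group}, Adv. Math. 363 (2020), 106980.

\bibitem{CT} V.~Chousionis and J.~T.~Tyson, \emph{Marstrand's density theorem in the Heisenberg group}, Bull. Lond. Math. Soc. 47 (2015), 771--788.

\bibitem{Christensen} J.~P.~R.~Christensen, \emph{On some measures analogous to Haar measure}, Math. Scand. 26 (1970), 103--106.

\bibitem{Cygan} J.~Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. 83 (1981), 69--70.

\bibitem{DeLellis} C.~De~Lellis, \emph{Rectifiable sets, densities and tangent measures}, European Mathematical Society, Z\"urich, 2008.

\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, New York, 1969.

\bibitem{FSSC} B.~Franchi, R.~Serapioni and F.~Serra~Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

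\bibitem{HKST} J.~Heinonen, P.~Koskela, N.~Shanmugalingam and J.~T.~Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, Cambridge, 2015.

\bibitem{KiP} B.~Kirchheim and D.~Preiss, \emph{Uniformly distributed measures in Euclidean spaces}, Math. Scand. 90 (2002), 152--160.

\bibitem{KoP} O.~Kowalski and D.~Preiss, \emph{Besicovitch-type properties of measures and submanifolds}, J. Reine Angew. Math. 379 (1987), 115--151.

\bibitem{Marstrand} J.~M.~Marstrand, \emph{The $(\varphi,s)$ regular subsets of $n$-space}, Trans. Amer. Math. Soc. 113 (1964), 369--392.

\bibitem{Merlo} A.~Merlo, \emph{Geometry of $1$-codimensional measures in Heisenberg groups}, Invent. Math. 227 (2022), 27--148; arXiv:1908.11639.

\bibitem{MerloMM} A.~Merlo, \emph{Marstrand--Mattila rectifiability criterion for $1$-codimensional measures in Carnot groups}, Anal. PDE 16 (2023), 927--996.

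\bibitem{MMP} A.~Merlo, M.~Mourgoglou and C.~Puliatti, \emph{On the density problem in the parabolic space}, Mem. Amer. Math. Soc. 320 (2026), no.~1630; arXiv:2211.04222.

\bibitem{Pigati} A.~Pigati, \emph{Gaussian rigidity and width of measures, with an application to Preiss's theorem}, arXiv:2610.20385 (2026).

\bibitem{Preiss} D.~Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) 125 (1987), 537--643.

\end{thebibliography}

\end{document}
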